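\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\G{{\mathcal G}}
\def\V{{\mathcal V}}
\def\supp{\operatorname{Supp}}
\def\rk{\operatorname{rank}}

\begin{document}

\title[Syzygies under semiample growth]{Asymptotic syzygies under semiample growth and fibers of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n$, let $B$ be a semiample line bundle of positive Iitaka dimension, and let $F$ be a general fiber of the fibration defined by $B$. We study which rows of the Betti table of $(X, A+dB)$ are almost entirely nonzero as $d \to \infty$. For $A$ sufficiently ample, rows $1, \dots, n-1$ always are, and row $n$ is if and only if $p_g(F) > 0$. For $\PP^m \times \PP^f$ embedded by $\O(d,e)$, with $e \ge 1$ fixed, we compute the limiting proportion of nonzero entries in every row. This answers a question of Bruce.
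\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, and let $L$ be a very ample line bundle on $X$ with $h^0(L) = r+1$. Row $q$ of the Betti table of $(X,L)$ lists the dimensions of the Koszul cohomology groups $K_{p,q}(X,L)$. The proportion of nonzero entries in this row is
$$\rho_q(L) = \#\{p ~|~ K_{p,q}(X,L) \ne 0\}/r.$$
Let $L_d = A + dB$ and $r_d = h^0(L_d)-1$. When $B$ is ample, Ein and Lazarsfeld \cite{EL} proved that $\rho_q(L_d) \to 1$ for $1 \le q \le n$, and Park \cite{P1,P2} found the order of magnitude of both ends of each row.

Bruce \cite{Br} began the study of the case where $B$ is only semiample, so that $L_d$ may move parallel to the boundary of the nef cone. She considered $\O(d,e)$ on a product of two projective spaces. Extending the monomial method of \cite{EEL}, she proved lower bounds for $\rho_q$ when $d,e > q$. These bounds stay below $1$ when $e$ is fixed. She also deduced from the work of Lemmens \cite{Le} that $\rho_2 \to 1 - 2/(e+1)$ on $\PP^1 \times \PP^1$. The following question, which she raised for such products, was left open.

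\begin{question} \label{question}
If $B$ is semiample, what is the limit of $\rho_q(A+dB)$ as $d \to \infty$? In particular, is it equal to $1$?
\end{question}

Bruce expected that the limit is not $1$, and observed that proving this would need a vanishing theorem. Park's later theorem for products \cite[Theorem 1.2]{P1} does not supply one, since its range depends on $\min\{d,e\}$. We show that the expectation is right only for the last row, and that the answer is governed by the fibers of the morphism defined by $B$.

Let $\phi: X \to Y$ be the morphism with connected fibers given by a large and divisible multiple of $B$. We assume throughout that $m = \dim Y \ge 1$. Let $F$ be a general fiber of $\phi$ and let $f = n-m$. We say that $A$ satisfies condition (V) if, for $d \gg 0$, the bundle $L_d$ is very ample and $H^i(X, tL_d) = 0$ for all $i,t>0$. The vanishing is automatic if $A - K_X$ is ample or if $X$ is toric. Our first result says that a single syzygy of $F$ fills $m-1$ rows of the Betti table of $X$.

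\begin{theorem}[Theorem \ref{thm.fiber}] \label{intro.fiber}
Assume that $B$ is globally generated and that $A$ satisfies \textup{(V)}. Let $q_0 = 1$, or let $q_0 \ge 2$ be such that $K_{p_0,q_0}(F, A|_F) \ne 0$ for some $p_0$. Then for $1 \le i \le m-1$ there is a constant $C$ such that, for $d \gg 0$,
$$K_{p,q_0+i}(X,L_d) \ne 0 \quad \text{for} \quad Cd^i \le p \le r_d - Cd^{m-i}.$$
\end{theorem}

Theorem \ref{thm.fiber} also contains a vanishing statement, which extends that of \cite{P1} to semiample $B$. For sufficiently ample $A$ we obtain a criterion valid on every $X$.

\begin{theorem}[Theorem \ref{thm.main}] \label{intro.main}
Let $B$ be semiample. There is an ample line bundle $A_0$ such that the following hold whenever $A - A_0$ is nef.
\begin{enumerate}
\item $\rho_q(L_d) \to 1$ for $1 \le q \le n-1$, and $\rho_q(L_d) \to 0$ for $q > n$.
\item If $p_g(F) > 0$, then $\rho_n(L_d) \to 1$. If $p_g(F) = 0$, then
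$$1/2 \le \liminf \rho_n(L_d) \le \limsup \rho_n(L_d) < 1.$$
\item If $p_g(F) = 0$, $H^0(F,-K_F) \ne 0$ and $H^{n-1}(X,\O_X) = 0$, then
$$\rho_n(L_d) \to h^0(F, K_F + A)/h^0(F,A).$$
\end{enumerate}
\end{theorem}

A point has $p_g = 1$, so for ample $B$ this is the limit found by Ein and Lazarsfeld. When $p_g(F) = 0$ and (3) does not apply, we do not prove that $\rho_n(L_d)$ converges. In Bruce's setting we find all the limits, with no assumption on $e$.

\begin{theorem}[Theorem \ref{thm.product}] \label{intro.product}
Let $m,f,e \ge 1$, let $X = \PP^m \times \PP^f$ and $L_d = \O(d,e)$. Put $\nu = \lceil (f+1)/e \rceil$ and $\tau = f+1-\nu$. Then
$$\lim_{d \to \infty} \rho_q(L_d) = \begin{cases} 1 & \text{if } 1 \le q < m+\tau, \\[2pt]
\Big(\nu - 1 + \binom{\nu e-1}{f}\Big) \Big/ \binom{e+f}{f} & \text{if } q = m+\tau, \\[2pt]
0 & \text{if } q > m+\tau. \end{cases}$$
\end{theorem}

For example, for $q=2$ on $\PP^1 \times \PP^5$, the lower bound given in \cite{Br} is $1 - 20/e^2 - 120/e^4$, while the limit is $1$ for all $e \ge 2$. When $e > f$ the last row is row $n$, whose first nonzero entry was found for toric varieties in \cite{Le}.

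The proofs rest on two constructions. The first computes the cohomology of exterior powers of the kernel bundle of $L_d$ from the fibers of $\phi$. It uses the argument with the Leray spectral sequence and global generation that H\`a \cite[Lemmas 2.4 and 2.5]{Ha} applied to powers of ideals. Since the kernel bundle changes with $d$, we first filter its direct images by finitely many fixed sheaves. The second construction pushes a cohomology class forward from one subvariety and detects it on a second, transversal one. It is related to the secant constructions of \cite{EL} and to the lifting of syzygies from hypersurfaces in \cite{P2}, where a row is also covered by two overlapping ranges.

Section \ref{section.fiber} develops these constructions and proves Theorem \ref{intro.fiber}. Section \ref{section.rows} proves Theorems \ref{intro.main} and \ref{intro.product}.

\section{Kernel bundles and syzygies of fibers} \label{section.fiber}

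In this section we compare the syzygies of $X$ with those of the fibers of $\phi$. We begin with the definitions and some standard facts.

\begin{defn}
Let $L$ be globally generated and let $V = H^0(X,L)$. Then
$$K_{p,q}(X,L) = \operatorname{Tor}_p^{\operatorname{Sym} V}\Big(\bigoplus_{t \ge 0} H^0(X,tL), \mathbb C\Big)_{p+q}.$$
The \emph{kernel bundle} $M = M_L$ is the kernel of $V \otimes \O_X \to L$. It has rank $r$ and determinant $L^{-1}$. For a closed subscheme $Z$, let $U_Z = H^0(\I_Z \otimes L) \subseteq V$. Each element of $U_Z$ is a section of $M|_Z$.
\end{defn}

\begin{remark} \label{rmk.facts}
Let $L$ be very ample.
\begin{enumerate}
\item[(a)] If $H^i(tL) = 0$ for all $i,t > 0$, then $K_{p,q}(X,L) \simeq H^{q-1}(\wedge^{p+q-1} M \otimes L)$ for $q \ge 2$. If also $H^i(\O_X) = 0$ for all $i > 0$, then $K_{p,q}(X,L) \simeq H^q(\wedge^{p+q} M)$ for $q \ge 1$. See \cite[Section 3]{EL}.
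\item[(b)] If $G$ is a line bundle with $H^0(G-L) = 0$, then $H^0(\wedge^j M \otimes G) = 0$ for $j \ge h^0(G)$. This is Green's vanishing theorem \cite[Theorem 3.a.1]{Gr}.
\item[(c)] If $L = L' + L''$ with $h^0(L'), h^0(L'') \ge 2$, then $K_{p,1}(X,L) \ne 0$ for $1 \le p \le h^0(L') + h^0(L'') - 3$. The largest value of $p$ is the theorem of Green and Lazarsfeld \cite[Appendix]{Gr}, and the others follow from minimality of the resolution.
\end{enumerate}
\end{remark}

For the rest of this section, $B$ is globally generated and $A$ satisfies (V). We write $L = L_d$ and $M = M_L$. We have $B = \phi^*\O_Y(1)$ with $\O_Y(1)$ ample and globally generated. Choosing $m+1$ general sections gives a finite surjection $Y \to \PP^m$. Let $\pi: X \to \PP^m$ be its composition with $\phi$. For any line bundle $G$,
\begin{equation} \label{eq.growth}
h^0(X, G + dB) = h^0(\PP^m, (\pi_*G)(d)) = \gamma\, h^0(F,G)\, d^m + O(d^{m-1}),
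\end{equation}
where $\gamma > 0$ does not depend on $G$. By Serre's theorems, (V) gives $R^i\phi_*(tA) = 0$ for $i,t > 0$. Hence $H^i(F,tA) = 0$ for $i,t>0$, and Remark \ref{rmk.facts}(a) applies to $F$ as well.

Replacing $A$ by some $L_{d_0}$ only shifts the index $d$. So we may assume that $A$ is globally generated and that $\pi_*A$ is $0$-regular. Let $W = H^0(X,A)$, and let $Q_d$ be the kernel bundle of $\O_{\PP^m}(d)$. Then $V' = W \otimes H^0(\O_{\PP^m}(d))$ maps onto $V$. The kernel $M'$ of $V' \otimes \O_X \to L$ is the direct sum of $M$ and a trivial bundle, so $\wedge^k M$ is a direct summand of $\wedge^k M'$. For a line bundle $G$ on $X$, put
$$\G^j_b(G) = R^j\pi_*(\wedge^b M_A \otimes G).$$
These sheaves do not depend on $d$, and only finitely many of them are nonzero.

\begin{lemma} \label{lem.filtration}
Let $\V = \wedge^k M' \otimes G \otimes B^t$. Locally over $\PP^m$, the bundle $\V$ is a direct sum of copies of the bundles $\wedge^b M_A \otimes G$. Moreover, $R^j\pi_*\V$ has a filtration with quotients
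$$\wedge^{k-b}(W \otimes Q_d) \otimes \G^j_b(G) \otimes \O(bd+t), \qquad 0 \le b \le k.$$
\end{lemma}

\begin{proof}
The factorization $V' \otimes \O_X \to W \otimes B^d \to L$ gives an exact sequence
\begin{equation} \label{eq.kernel}
0 \to W \otimes \pi^*Q_d \to M' \to M_A \otimes B^d \to 0.
\end{equation}
Over the open set where a form of degree $d$ does not vanish, that form splits $V' \otimes \O_X \to W \otimes B^d$, and so it splits \eqref{eq.kernel}. Thus the induced filtration of $\wedge^k M'$ splits locally over $\PP^m$, and its defining sequences stay exact under $R^j\pi_*$. The projection formula gives the quotients.
\end{proof}

The next two lemmas extend classes from a fiber and control the cohomology of the base, uniformly in $d$.

\begin{lemma} \label{lem.extension}
For each line bundle $G$ there are an integer $t_0$ and a dense open set $Y_G \subseteq Y$ with the following property. For $d \ge 1$, $j,k \ge 0$, $t \ge t_0 + k$, and any fiber $F$ over $Y_G$, the restriction map
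$$H^j(X, \wedge^k M \otimes G \otimes B^t) \to H^j(F, \wedge^k M \otimes G \otimes B^t)$$
is surjective.
\end{lemma}

\begin{proof}
It is enough to prove this for the bundle $\V$ of Lemma \ref{lem.filtration}. Choose $t_0$ so that all the $\G^j_b(G)$ are $t_0$-regular. The bundle $Q_d$ is $1$-regular. By \cite[1.8.9 and 1.8.10]{La}, the quotients in Lemma \ref{lem.filtration} are $0$-regular for $t \ge t_0+k$, and hence so are all the $R^j\pi_*\V$. The Leray spectral sequence then gives $H^j(X,\V) = H^0(R^j\pi_*\V) = H^0(R^j\phi_*\V)$. Since $R^j\pi_*\V$ is globally generated and $Y \to \PP^m$ is finite, $R^j\phi_*\V$ is globally generated.

Choose $Y_G$ smooth and so small that, over it, $\phi$ is smooth and all the $R^j\phi_*(\wedge^b M_A \otimes G)$ commute with base change. By the first statement of Lemma \ref{lem.filtration}, $R^j\phi_*\V$ commutes with base change over $Y_G$ too. Its fibers there are the groups $H^j(F,\V)$, and the lemma follows.
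\end{proof}

\begin{lemma} \label{lem.vanishing}
Let $\G$ be a coherent sheaf on $\PP^m$, let $i \ge 1$ and let $d \gg 0$. Then
$$H^i(\PP^m, \wedge^a(W \otimes Q_d) \otimes \G(t)) = 0 \quad \text{for } t \ge d \text{ and } a \le d^i/(2m^m).$$
\end{lemma}

\begin{proof}
Resolve $\G$ by sums of line bundles. This reduces us to showing that $H^{i'}(\wedge^a(W \otimes Q_d)(t)) = 0$ for $i \le i' \le m$ and $t \ge d/2$.

We use the method of \cite[Section 3.1]{P1}. View $\PP^k$ as the $k$-th symmetric product of $\PP^1$, and let $\sigma_k: \PP^{k-1} \times \PP^1 \to \PP^k$ be the addition map. Then $\sigma_k^*\O(1) = \O(1,1)$, and Park constructs an exact sequence
$$0 \to \bigoplus \O(0,-k) \to \sigma_k^* M_{\O_{\PP^k}(d)} \to M_{\O_{\PP^{k-1}}(d)} \boxtimes \O(d) \to 0.$$
Let $\sigma: (\PP^1)^m \to \PP^m$ be the quotient map. By induction, $\sigma^*Q_d$ is filtered by line bundles of multidegrees $(0,\dots,0,-k,d,\dots,d)$, with $-k$ in position $k$. So the pullback of $\wedge^a(W \otimes Q_d)(t)$ is filtered by line bundles $\O(n_1,\dots,n_m)$ with
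$$n_k = t - ka_k + d(a_1 + \dots + a_{k-1}), \qquad a_k \ge 0, \quad \textstyle\sum a_k = a.$$
If such a line bundle has $H^{i'} \ne 0$, then $n_k < 0$ in some positions $k_1 < \dots < k_i$. This forces $a_{k_1} > d/(2m)$ and $a_{k_{l+1}} > d a_{k_l}/m$. Thus $a > d^i/(2m^i)$, a contradiction. Since $\O_{\PP^m}$ is a direct summand of $\sigma_*\O$, the lemma follows.
\end{proof}

We now produce nonzero classes from a pair of subvarieties.

\begin{lemma} \label{lem.pair}
Let $L$ be any very ample line bundle, and let $G$ be a line bundle. Let $Z_1, Z_2 \subseteq X$ be smooth and of pure dimension, meeting transversally. Assume that $Z_2$ is the zero scheme of a regular section of a vector bundle $E$ of rank $a$. Write $U_i = U_{Z_i}$, and let $u$ generate $\det(U_1+U_2)$. Let $T$ be a connected component of $Z_1 \cap Z_2$, and let
\begin{align*}
\alpha &\in H^j(Z_2, \wedge^b M \otimes G \otimes \det E), \\
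\beta &\in H^{\dim T - j}(Z_1, \wedge^{b'} M \otimes \omega_{Z_1} \otimes L \otimes G^{-1}),
\end{align*}
where $b + b' + \dim(U_1+U_2) = r$. Suppose that $\alpha$ restricts to zero on the other components of $Z_1 \cap Z_2$, and that $\alpha \wedge \beta \wedge u \ne 0$ in $H^{\dim T}(T, \omega_T)$. Then
$$H^{a+j}(X, \wedge^k M \otimes G) \ne 0 \quad \text{for} \quad r - \dim U_1 \le k \le \dim U_2.$$
\end{lemma}

\begin{proof}
The product $\alpha \wedge \beta \wedge u$ has values in $\det M \otimes L \otimes \omega_{Z_1} \otimes \det E$, which restricts to $\omega_T$ by adjunction. So the hypothesis makes sense.

For a vector bundle $\V$, the exact Koszul complex
$$0 \to \O_X \to E \to \dots \to \det E \to \det E|_{Z_2} \to 0$$
defines a Gysin map $\delta: H^j(Z_2, \V \otimes \det E) \to H^{a+j}(X,\V)$. By transversality, the complex remains exact on $Z_1$. There it defines a Gysin map $\delta_1$ for $Z_1 \cap Z_2 \subseteq Z_1$, and $\delta(\xi)|_{Z_1} = \delta_1(\xi|_{Z_1 \cap Z_2})$. Up to sign, $\delta_1$ commutes with cup product by classes on $Z_1$.

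In the given range, $\dim(U_1+U_2) - \dim U_1 \le k-b \le \dim U_2$. So we can write $U_1 + U_2 = U_1' \oplus U_2'$ with $U_i' \subseteq U_i$ and $\dim U_2' = k-b$. Let $u_i$ generate $\det U_i'$. It is a section of an exterior power of $M|_{Z_i}$. Put $\eta = \delta(\alpha \wedge u_2) \in H^{a+j}(X, \wedge^k M \otimes G)$. Then
$$\eta|_{Z_1} \wedge \beta \wedge u_1 = \pm\, \delta_1(\alpha \wedge \beta \wedge u_1 \wedge u_2) \in H^{\dim Z_1}(Z_1, \omega_{Z_1}).$$
The argument of $\delta_1$ is a nonzero element of the summand $H^{\dim T}(T,\omega_T)$. On this summand $\delta_1$ is injective, because it is Serre dual to the surjection $H^0(\O_{Z_1}) \to H^0(\O_T)$. Hence $\eta \ne 0$.
\end{proof}

In the main result of this section, the empty set has dimension $-1$.

\begin{theorem} \label{thm.fiber}
Assume that $B$ is globally generated and that $A$ satisfies \textup{(V)}.
\begin{enumerate}
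\item Let $q_0 = 1$, or let $q_0 \ge 2$ be such that $K_{p_0,q_0}(F,A|_F) \ne 0$ for some $p_0$. Then for $1 \le i \le m-1$ there is a constant $C$ such that, for $d \gg 0$,
$$K_{p,q_0+i}(X,L_d) \ne 0 \quad \text{for} \quad Cd^i \le p \le r_d - Cd^{m-i}.$$
\item Let $q \ge 2$ and $1 \le \epsilon \le m$. Suppose that $\dim \supp \G^{q-1-i}_b(A) < i$ for all $b$ and all $0 \le i < \epsilon$. Then, for $d \gg 0$,
$$K_{p,q}(X,L_d) = 0 \quad \text{for} \quad p+q-1 \le d^\epsilon/(2m^m).$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $j = q_0-1$, and let $M_F$ be the kernel bundle of $A|_F$. There is $b_0$ such that $H^j(F, \wedge^{b_0} M_F \otimes A) \ne 0$ for general $F$. Indeed, we take $b_0 = 0$ if $q_0 = 1$, and otherwise use Remark \ref{rmk.facts}(a). Put $b' = \rk M_F - b_0$.

Let $t_0$ be given by Lemma \ref{lem.extension} for $\omega_X$. Fix $c \ge t_0 + b'$ with $\O_Y(c)$ very ample. Choose $m$ general members of $|cB|$. Let $Z_1$ be the intersection of $m-i$ of them, and let $Z_2$ be the intersection of the other $i$. By Bertini's theorem, $Z_1$ and $Z_2$ are smooth and meet transversally in a finite union of general fibers. Let $F$ be one of these. Fix a section $z$ of some $B^{c'}$ that is nonzero on $F$ and vanishes on the others. None of these choices depends on $d$.

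By Serre duality there are classes
$$\alpha_0 \in H^j(F, \wedge^{b_0} M_F \otimes A), \qquad \beta_0 \in H^{f-j}(F, \wedge^{b'} M_F \otimes \omega_F)$$
with $\alpha_0 \wedge \beta_0 \ne 0$. For $d \gg 0$ the map $V \to H^0(F,A)$ is onto, so $M|_F \simeq M_F \oplus (U_F \otimes \O_F)$. By Lemma \ref{lem.extension}, $\beta_0$ extends to a class
$$\beta \in H^{f-j}(X, \wedge^{b'} M \otimes \omega_X \otimes B^{c(m-i)}).$$
The line bundle $\omega_X \otimes B^{c(m-i)}$ restricts to $\omega_{Z_1}$.

The equations of our $m$ divisors define a map $(\phi_*A)(-c)^{\oplus m} \to \phi_*A$ whose cokernel has finite length. After twisting by $\O_Y(d)$, its image on global sections lies in $U_1+U_2$. By Serre vanishing, $\kappa = \dim U_F/(U_1+U_2)$ is therefore bounded independently of $d$. Let $v$ be the wedge product of a basis of a complement of $U_1+U_2$ in $U_F$. Since $\kappa$ is bounded, Lemma \ref{lem.extension} shows that for $d \gg 0$ the class $\alpha_0 \wedge v$ extends to $H^j(X, \wedge^{b_0+\kappa} M \otimes A \otimes B^{d+ci-c'})$. Multiplying by $z$, we get a class
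$$\alpha \in H^j(X, \wedge^{b_0+\kappa} M \otimes L \otimes B^{ci})$$
that vanishes on the other components of $Z_1 \cap Z_2$.

As $v \wedge u$ generates $\det U_F$, we have $\alpha \wedge \beta \wedge u \ne 0$ on $F$. Apply Lemma \ref{lem.pair} with $G = L$ and $T = F$. It gives $H^{i+j}(\wedge^k M \otimes L) \ne 0$ for $r - \dim U_1 \le k \le \dim U_2$. The codimensions of $U_1$ and $U_2$ in $V$ are at most $h^0(Z_1,L) = O(d^i)$ and $h^0(Z_2,L) = O(d^{m-i})$. Now use Remark \ref{rmk.facts}(a).

(2) Let $k = p+q-1$. By Remark \ref{rmk.facts}(a), the Leray spectral sequence and Lemma \ref{lem.filtration}, it is enough to show that
$$H^i\big(\PP^m, \wedge^{k-b}(W \otimes Q_d) \otimes \G^{q-1-i}_b(A) \otimes \O((b+1)d)\big) = 0$$
for all $i$ and $b$. For $i < \epsilon$ this holds because the support has dimension less than $i$. For $i \ge \epsilon$ it follows from Lemma \ref{lem.vanishing}.
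\end{proof}

\begin{example}
Let $X = \PP^m \times F$. Let $A$ be pulled back from a very ample line bundle on $F$ whose positive powers have no higher cohomology. Suppose that the last nonzero row for $F$ is row $\tau \ge 1$. Then $\G^j_b(A) = H^j(F, \wedge^b M_F \otimes A) \otimes \O_{\PP^m}$ vanishes for $j \ge \tau$. For $1 \le i \le m-1$, the two parts of Theorem \ref{thm.fiber} show that row $\tau+i$ for $X$ begins at a value of $p$ of order exactly $d^i$.
\end{example}

\section{Limiting proportions and products of projective spaces} \label{section.rows}

We now turn to Question \ref{question}, first for sufficiently ample $A$ and then for products of projective spaces. We start with a nonvanishing range that is uniform on a translate of the nef cone.

\begin{proposition} \label{prop.range}
Let $B$ be globally generated. There are an integer $c \ge 1$ and an ample line bundle $A_0$ such that the following holds whenever $L - A_0$ is nef. The bundle $L$ is very ample, $K_X+L$ is globally generated, and $H^i(tL) = 0$ for $i,t > 0$. Moreover, for $2 \le q \le n$, we have $K_{p,q}(X,L) \ne 0$ in each of these cases:
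\begin{enumerate}
\item $r/2 \le p+q-1 \le h^0(L-cB)$;
\item $r - h^0(L-cB) \le p+q-1 \le r/2$, and either $q < n$ or $p_g(F) > 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a very ample $H$ with $K_X + H$ globally generated. If $p_g(F) > 0$, then $\phi_*\omega_X \ne 0$, and we choose $c$ with $H^0(K_X + cB) \ne 0$. Otherwise let $c=1$. Take general divisors $D \in |cB|$ and $H_1, \dots, H_{n-1} \in |H|$. They meet transversally in a finite set $\Sigma$, which is nonempty since $B \cdot H^{n-1} > 0$. Fix $x \in \Sigma$. In cases (1) and (2) we take, respectively,
\begin{align*}
Z_1 &= H_1 \cap \dots \cap H_{n-q+1}, & Z_2 &= D \cap H_{n-q+2} \cap \dots \cap H_{n-1}; \\
Z_1 &= D \cap H_1 \cap \dots \cap H_{n-q}, & Z_2 &= H_{n-q+1} \cap \dots \cap H_{n-1}.
\end{align*}
In both cases $Z_2$ has codimension $q-1$ and $Z_1 \cap Z_2 = \Sigma$.

There is a section $\beta \in H^0(\omega_{Z_1})$ with $\beta(x) \ne 0$. Indeed, $\omega_{Z_1}$ is globally generated by adjunction, except possibly in case (2) with $q = n$. In that case we restrict a nonzero section of $K_X + cB$ chosen in advance. Its zero divisor misses $\Sigma$ by the generality of $D$ and the $H_l$.

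By Fujita's vanishing theorem \cite[Theorem 1.4.35]{La}, we can take $A_0$ to be so large a multiple of $H$ that the first assertions of the proposition hold whenever $L - A_0$ is nef, together with the following:
\begin{itemize}
\item[(i)] $H^1(\I_{Z_1 \cup Z_2} \otimes L) = 0$ for each of the finitely many pairs above;
\item[(ii)] $H^0(\I_x \otimes H) \otimes H^0(L-H) \to U_x$ is surjective;
\item[(iii)] $L - 2|\Sigma|H$ is globally generated.
\end{itemize}
We can also arrange that
\begin{itemize}
\item[(iv)] $h^0(L-H) \ge r/2$.
\end{itemize}
To see this, use Fujita's theorem and Riemann--Roch to write both $h^0(L)$ and $h^0(L-H)$ in the form $L^n/n! + \sum_{j<n} L^j \cdot \Gamma_j$, with fixed rational cycles $\Gamma_j$. Any subvariety is a component of a complete intersection of multiples of $H$. So, if $L - lH$ is nef with $l \ge 1$, then $|L^j \cdot \Gamma_j| \le C\, L^j \cdot H^{n-j} \le C\, l^{j-n} L^n$ for a fixed $C$. Thus $h^0(L-H)/h^0(L) \to 1$ uniformly as $l \to \infty$.

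By (i) and the sequence $0 \to \I_{Z_1 \cup Z_2} \to \I_{Z_1} \oplus \I_{Z_2} \to \I_\Sigma \to 0$, we have $U_1+U_2 = U_\Sigma$. The fiber of $M$ at $x$ is $U_x$, and $b = \dim U_x/U_\Sigma < |\Sigma|$. Fix $z_0 \in H^0(H)$ with $z_0(x) \ne 0$. For $z \in H^0(\I_x \otimes H)$ and $v \in H^0(L-H)$, the tensor
$$zv \otimes z_0 - z_0v \otimes z \in V \otimes H^0(H)$$
is a section of $M \otimes H$ with value $zv \otimes z_0(x)$ at $x$. By (ii), such sections span the fiber at $x$. Wedging $b$ of them, we get a section of $\wedge^b M \otimes H^b$ whose product with $\det U_\Sigma$ is nonzero at $x$.

Let $E$ be the sum of the line bundles defining $Z_2$. By (iii), $L \otimes H^{-b} \otimes \det E$ has a section that is nonzero at $x$ and vanishes on $\Sigma \setminus \{x\}$. Multiplying the two sections, we obtain a class $\alpha$ as in Lemma \ref{lem.pair}, with $G = L$, $T = \{x\}$ and $j = b' = 0$. By Remark \ref{rmk.facts}(a),
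$$K_{p,q}(X,L) \ne 0 \quad \text{for} \quad r - \dim U_1 \le p+q-1 \le \dim U_2.$$
In case (1), $\dim U_1 \ge h^0(L-H) \ge r/2$ and $\dim U_2 \ge h^0(L-cB)$. In case (2), the same bounds hold with $U_1$ and $U_2$ exchanged.
\end{proof}

For the last row we use a form of the determinantal construction of Green and Lazarsfeld \cite[Appendix]{Gr}.

\begin{lemma} \label{lem.det}
Let $G_l$ be finitely many line bundles, and let $z_l \in H^0(L - G_l)$. Suppose that the subspaces $z_lH^0(G_l)$ of $V$ are nonzero and linearly independent. Then
$$H^0\big(\wedge^j M \otimes \textstyle\bigotimes_l G_l\big) \ne 0 \quad \text{for} \quad 0 \le j \le \sum_l (h^0(G_l) - 1).$$
\end{lemma}

\begin{proof}
Write $j = \sum j_l$ with $0 \le j_l < h^0(G_l)$. For linearly independent $g_0, \dots, g_{j_l} \in H^0(G_l)$, the tensor
$$\sum_i (-1)^i\, z_lg_0 \wedge \dots \wedge \widehat{z_lg_i} \wedge \dots \wedge z_lg_{j_l} \otimes g_i$$
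is killed by the Koszul differential. So it is a section of $\wedge^{j_l} M \otimes G_l$. At a general point its value is a nonzero element of $\wedge^{j_l}(z_lH^0(G_l))$. By independence, the wedge product of these sections is nonzero.
\end{proof}

\begin{theorem} \label{thm.main}
Let $B$ be semiample. There is an ample line bundle $A_0$ such that the following hold whenever $A - A_0$ is nef.
\begin{enumerate}
\item $\rho_q(L_d) \to 1$ for $1 \le q \le n-1$, and $\rho_q(L_d) \to 0$ for $q > n$.
\item If $p_g(F) > 0$, then $\rho_n(L_d) \to 1$. If $p_g(F) = 0$, then
$$1/2 \le \liminf \rho_n(L_d) \le \limsup \rho_n(L_d) < 1.$$
\item If $p_g(F) = 0$, $H^0(F,-K_F) \ne 0$ and $H^{n-1}(X,\O_X) = 0$, then
$$\rho_n(L_d) \to h^0(F, K_F + A)/h^0(F,A).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that $B$ is globally generated, and take $A_0$ and $c$ from Proposition \ref{prop.range}. Then $A$ satisfies (V), and $h^0(L_d - c'B)/r_d \to 1$ for each fixed $c'$ by \eqref{eq.growth}. Remark \ref{rmk.facts}(c), applied to $L_d = B + L_{d-1}$, gives $\rho_1 \to 1$. Proposition \ref{prop.range} gives all the other lower bounds in (1) and (2).

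By Remark \ref{rmk.facts}(a), the rows $q \ge n+2$ vanish, and $K_{p,n+1}$ is dual to $H^0(\wedge^{r-n-p} M \otimes \omega_X)$. Since $H^0(K_X - L_d) = 0$ for $d \gg 0$, Remark \ref{rmk.facts}(b) shows that row $n+1$ has at most $p_g(X)$ nonzero entries. This proves (1).

Now let $p_g(F) = 0$, so that $n \ge 2$. Since $r_d = O(d^m)$, the upper bound in (2) will follow from Theorem \ref{thm.fiber}(2) with $q = n$ and $\epsilon = m$. Let $y \in \PP^m$ be a point whose closure has dimension $i < m$, and put $j = n-1-i$. We must show that the stalk of $\G^j_b(A)$ at $y$ is zero for all $b$.

The preimage of the closure of $y$ is a proper closed subset of $X$, so $\dim \pi^{-1}(y) \le j$. Hence the functor $R^j\pi_*(-)_y$ is right exact. As $\wedge^b M_A \otimes A$ is a quotient of $\wedge^{b+1} W \otimes \O_X$, it is enough to show that $(R^j\pi_*\O_X)_y = 0$. Grothendieck duality gives a spectral sequence
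$$\mathcal{E}xt^s(R^t\pi_*\omega_X, \omega_{\PP^m}) \Rightarrow R^{f+s-t}\pi_*\O_X.$$
The local ring at $y$ is regular of dimension $h = m-i \ge 1$, and $j = f+h-1$. So only $(s,t) = (h-1,0)$ and $(s,t) = (h,1)$ can contribute at $y$. The sheaves $R^t\pi_*\omega_X$ are torsion free by Koll\'ar's theorem \cite[Theorem 2.1]{Ko}. Since $p_g(F) = 0$, this gives $\pi_*\omega_X = 0$, and the first term vanishes. It also shows that $(R^1\pi_*\omega_X)_y$ has projective dimension less than $h$, so the second term vanishes. This proves (2).

Under the hypotheses of (3), $H^0(\omega_X) = H^1(\omega_X) = 0$. Put $j = r-n-p$. By Remark \ref{rmk.facts}(a), Serre duality and the sequence $0 \to \wedge^{j+1} M \to \wedge^{j+1} V \otimes \O_X \to \wedge^j M \otimes L \to 0$, we have
$$K_{p,n}(X,L)^* \simeq H^1(\wedge^{j+1} M \otimes \omega_X) \simeq H^0(\wedge^j M \otimes \omega_X \otimes L).$$
By Remark \ref{rmk.facts}(b), this is zero for $j \ge h^0(K_X+L)$. On the other hand, $\phi_*\omega_X^{-1} \ne 0$, so $-K_X + c'B$ is effective for some $c' \ge 0$. Apply Lemma \ref{lem.det} to the single bundle $K_X + L - c'B$, and multiply by a section of $c'B$. This shows that the group is nonzero for $0 \le j < h^0(K_X+L-c'B)$. Now (3) follows from \eqref{eq.growth}.

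For general $B$, choose $l$ with $lB$ globally generated. Apply the above to $lB$ and to each $A + aB$ with $0 \le a < l$. The numbers $h^0(F, K_F+A+aB)$ and $h^0(F,A+aB)$ are Euler characteristics, and $B|_F$ is numerically trivial. So the limit in (3) does not depend on $a$.
\end{proof}

\begin{example}
Let $X$ be a smooth projective toric variety, and let $B$ be nef, nontrivial and not ample. Then $B$ is globally generated and $F$ is toric of positive dimension, so Theorem \ref{thm.main}(3) applies. Thus, for $A$ sufficiently ample, the theorem gives the limit of every $\rho_q$ along every rational ray in the boundary of the nef cone.
\end{example}

We finish with products of projective spaces, where $A$ need not be sufficiently ample.

\begin{theorem} \label{thm.product}
Let $m,f,e \ge 1$, let $X = \PP^m \times \PP^f$ and $L_d = \O(d,e)$. Put
$$\nu = \Big\lceil \frac{f+1}{e} \Big\rceil, \quad \tau = f+1-\nu, \quad \ell = \nu - 1 + \binom{\nu e-1}{f}, \quad w = \binom{e+f}{f}.$$
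Then $\rho_q(L_d)$ tends to $1$ for $1 \le q < m+\tau$, to $\ell/w$ for $q = m+\tau$, and to $0$ for $q > m+\tau$.
\end{theorem}

\begin{proof}
Take $A = \O(0,e)$ and $B = \O(1,0)$, so that $M' = M$. Let $x_0, \dots, x_m$ and $y_0, \dots, y_f$ be coordinates. Put $N = \binom{d+m}{m}$, so that $r+1 = wN$.

\emph{The rows $q \ge m+\tau$.} By the K\"unneth formula, the section ring of $L$ is Cohen--Macaulay. For $d \gg 0$, its canonical module $\bigoplus_t H^0(K_X + tL)$ begins in degree $\nu$. Dualizing the resolution (see \cite[Theorem 2.c.6]{Gr}), we find that the rows $q > n+1-\nu = m+\tau$ vanish, and that
$$K_{p,m+\tau}(X,L)^* \simeq H^0\big(\wedge^j M \otimes \O(\nu d - m-1, e')\big).$$
Here $j = r-n-p$, and $e' = \nu e - f - 1$ satisfies $0 \le e' < e$. Put $h = h^0(\O_{\PP^f}(e')) = \binom{\nu e-1}{f}$.

Suppose this group is nonzero. By \eqref{eq.kernel}, for some $b$ both
$$H^0\big(\PP^m, \wedge^{j-b}(W \otimes Q_d)((\nu+b)d-m-1)\big) \quad \text{and} \quad H^0\big(\PP^f, \wedge^b M_{\O(e)}(e')\big)$$
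are nonzero. The second gives $b \le h-1$, by Remark \ref{rmk.facts}(b). The bundle $Q_d$ has slope $-d/(N-1)$, and it is semistable by Flenner's theorem \cite[Corollary 2.2]{Fl}. So $\wedge^{j-b}(W \otimes Q_d)$ is semistable, and the first gives $j-b \le (\nu+b)(N-1)$. Therefore
\begin{equation} \label{eq.last}
K_{p,m+\tau}(X,L) = 0 \quad \text{for} \quad p < r-n-\ell N.
\end{equation}

Conversely, apply Lemma \ref{lem.det} with
$$G_0 = \O(d-m-1,e'), \quad z_0 = x_0^{m+1}y_0^{e-e'}, \qquad G_l = \O(d,0), \quad z_l = y_l^e$$
for $1 \le l \le \nu-1$. Note that $\nu - 1 \le f$. The subspaces $z_lH^0(G_l)$ are spanned by disjoint sets of monomials. So the group is nonzero for $0 \le j \le h\binom{d-1}{m} + (\nu-1)N - \nu$. This bound is $\ell N - o(N)$, and hence $\rho_{m+\tau} \to \ell/w$.

\emph{Coordinate subspaces.} For $0 \le s \le f$, define $\nu_s, \tau_s, \ell_s, w_s$ by replacing $f$ with $s$. Let $X_s = \PP^m \times \PP^s$ be given by $y_{s+1} = \dots = y_f = 0$. Setting variables equal to zero is a retraction of section rings. So the restriction maps from $K_{p,q}(X)$ to $K_{p,q}(X_s)$, and from $K_{p,q}(X_s)$ or $K_{p,q}(\PP^f)$ to $K_{p,q}(\PP^s)$, are split surjections. Here $\PP^f$ and $\PP^s$ carry $\O(e)$.

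By duality as above, the last nonzero row for $\PP^s$ is row $\tau_s$. Also $\tau_0 = 0$ and $\tau_s - \tau_{s-1} \in \{0,1\}$. It follows that the rows $0, \dots, \tau$ for $\PP^f$ are all nonzero.

\emph{The rows $1 \le q < m+\tau$.} Row $1$ is covered by Remark \ref{rmk.facts}(c), so let $q \ge 2$. If $m \ge 2$, then $q = q_0 + i$ with $1 \le i \le m-1$ and $1 \le q_0 \le \max\{1,\tau\}$. Theorem \ref{thm.fiber}(1) then gives $\rho_q \to 1$.

It remains to treat $m=1$ and $2 \le q \le \tau$. In this case $e \ge 2$. Let $s$ be minimal with $\tau_s = q$. Then $\tau_{s-1} = q-1$, $\nu_s = \nu_{s-1}$ and $s \ge 2$. We cover row $q$ by two ranges.

There is $p_0$, independent of $d$, with $K_{p_0,q}(\PP^s) \ne 0$, and so $K_{p_0,q}(X_s) \ne 0$. For a Cohen--Macaulay ring, the largest degree of a $p$-th syzygy increases strictly with $p$ up to the codimension, because the dual of the minimal resolution is again a minimal resolution. So each nonzero column $p \ge p_0$ for $X_s$ has a nonzero entry in row $q$ or in the last row, which is row $q+1$. By \eqref{eq.last} for $X_s$, we get
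\begin{equation} \label{eq.first}
K_{p,q}(X,L) \ne 0 \quad \text{for} \quad p_0 \le p < (w_s - \ell_s)N - s - 2.
\end{equation}

Next let $Z_1 = X_{s-1}$ and $Z_2 = \{x_1 = 0\} = \PP^f$. They meet transversally in $T = \PP^{s-1}$, and comparing monomials gives $U_1+U_2 = U_T$. Let $M_T$ be the kernel bundle of $L|_T$, which is the quotient of $M|_T$ by $U_T \otimes \O_T$. Row $q-1$ for $T$ is nonzero, and it is the image of row $q-1$ for $Z_2$. So, by Remark \ref{rmk.facts}(a), there is a class $\alpha \in H^{q-1}(Z_2, \wedge^b M)$ with nonzero image $\alpha_0 \in H^{q-1}(T, \wedge^b M_T)$, where $b$ is independent of $d$.

Let $b' = \rk M_T - b$. By Serre duality, choose
$$\beta_0 \in H^{s-q}(T, \wedge^{b'} M_T \otimes \omega_T \otimes L)$$
with $\alpha_0 \wedge \beta_0 \ne 0$. Apply Lemma \ref{lem.extension} on $Z_1$, with $G = \omega_{Z_1} \otimes A$ and $t = d$. It holds for every fiber, by homogeneity. The kernel bundle of $L|_{Z_1}$ is a summand of $M|_{Z_1}$, so $\beta_0$ lifts to a class $\beta \in H^{s-q}(Z_1, \wedge^{b'} M \otimes \omega_{Z_1} \otimes L)$ for $d \gg 0$. Since $u$ generates $\det U_T$, the product $\alpha \wedge \beta \wedge u$ is identified with $\alpha_0 \wedge \beta_0 \ne 0$. Lemma \ref{lem.pair} with $G = \O_X$, together with Remark \ref{rmk.facts}(a), gives
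\begin{equation} \label{eq.second}
K_{p,q}(X,L) \ne 0 \quad \text{for} \quad w_{s-1}N - 1 \le p+q \le w(N-1).
\end{equation}

Finally we compare the two ranges. Since $\nu_s = \nu_{s-1}$, we have $\nu_s e - s - 1 \le e-2$. Hence $\ell_s \le s + h^0(\O_{\PP^s}(e-2))$. Also $w_s - w_{s-1} = h^0(\O_{\PP^s}(e-1))$. Therefore
$$w_s - \ell_s - w_{s-1} \ge h^0(\O_{\PP^{s-1}}(e-1)) - s \ge 0.$$
So \eqref{eq.first} and \eqref{eq.second} together omit only a bounded number of the integers $0 \le p \le r$, and $\rho_q \to 1$.
\end{proof}

\end{document}
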